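# Representation dimension of tensor products: arbitrary quivers, tilted factors, and truncated polynomial rings

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field and write $\otimes=\otimes_k$, $D=\operatorname{Hom}_k(-,k)$. Unless stated otherwise, algebras and modules are finite-dimensional. For a module $M$ put $\operatorname{gd}M=\operatorname{gldim}\operatorname{End}(M)$. The representation dimension $\operatorname{repdim}\Lambda$ is the minimum of $\operatorname{gd}M$ over all generator-cogenerators $M$.

### Previously known results

Ringel [R] proved that a tensor product of $n$ representation-infinite path algebras of **bipartite** quivers has representation dimension $n+2$. He also proved that torsionless-finite algebras have representation dimension at most $3$. He asked whether Oppermann's inequality $\operatorname{Odim}\Lambda+2\le\operatorname{repdim}\Lambda$ for non-semisimple $\Lambda$ [O2] is always an equality [R, after 6.3].

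The best other results I know are the following.

* Over a perfect field, $\operatorname{repdim}(A\otimes B)\le\operatorname{repdim}A+\operatorname{repdim}B$ (Xi [X]). For $n$ arbitrary representation-infinite path algebras, this and [R, 7.4] give $n+2\le\operatorname{repdim}\le 3n$. For $n$ torsionless-finite algebras it gives the upper bound $3n$.
* The algebra of triangular $2\times2$ matrices over a path algebra has representation dimension at most $4$, and at most $3$ in the Dynkin case (Yin–Zhang [YZ]).
* Tilted algebras have representation dimension at most $3$ (Assem–Platzeck–Trepode [APT]).
* For $k[x_1,\dots,x_n]/(x_1^{a_1},\dots,x_n^{a_n})$ with all $a_i\ge2$, one has $n+1\le\operatorname{repdim}\le2n$ [Ro, O1, BO, BIKO]. The value is $n+1$ when all $a_i=2$, and when $n=2$, $a_1=2$ (Holm–Hu [HH]).

Apart from [R], this account is from memory. To my knowledge the three theorems below are new.

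### New results

**Theorem A.** *Let $k$ be any field and let $Q_1,\dots,Q_n$ be any finite acyclic quivers whose path algebras are representation-infinite.*

1. *$\operatorname{repdim}(kQ_1\otimes\cdots\otimes kQ_n)=n+2$.*
2. *More generally, let $n\ge2$ and let $B$ be any tilted algebra of type $Q_n$. Then $\Lambda=kQ_1\otimes\cdots\otimes kQ_{n-1}\otimes B$ has representation dimension $n+2$.*
3. *If $B$ in (2) is representation-finite, then $\operatorname{Odim}\Lambda=n-1$. Such $B$ exist, so Ringel's question has a negative answer.*

**Theorem B.** *For $1\le i\le n$, let $M_i$ be a module over an algebra $A_i$ such that $\operatorname{End}(M_i)/\mathrm{rad}$ is separable over $k$. Suppose $\operatorname{add}M_i$ contains a generator $G_i$ and a cogenerator $C_i$, and that*
$$\operatorname{gd}G_i\le g_i,\qquad \operatorname{gd}C_i\le g_i,\qquad \operatorname{gd}M_i\le g_i+s$$
*for integers $g_i$ and $s\ge1$. Then $\Lambda=A_1\otimes\cdots\otimes A_n$ satisfies*
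$$\operatorname{repdim}\Lambda\le g_1+\dots+g_n+s.$$
*In particular, over a perfect field:*

1. *If all $A_i$ have finite global dimension, then*
$$\operatorname{repdim}\Lambda\le\sum_i\operatorname{gldim}A_i+\max\bigl\{1,\ \max_i(\operatorname{repdim}A_i-\operatorname{gldim}A_i)\bigr\}.$$
2. *If all $A_i$ are hereditary, then $\operatorname{repdim}\Lambda\le n+2$. If they are also representation-finite, then $\operatorname{repdim}\Lambda\le n+1$.*
3. *If all $A_i$ are torsionless-finite, then $\operatorname{repdim}\Lambda\le2n+1$.*

**Theorem C.** *Let $k$ be any field, let $a_i\ge2$, and let $p_i$ be the largest power of $2$ not exceeding $a_i$. If $\sum_i1/p_i<1/2$, for example if all $a_i\ge4n$, then*
$$\operatorname{repdim}k[x_1,\dots,x_n]/(x_1^{a_1},\dots,x_n^{a_n})=2n.$$
*In particular, $\operatorname{repdim}k[(\mathbb Z/p)^n]=2n$ in characteristic $p\ge4n$.*

The algebra $k[x]/(x^a)$ is torsionless-finite. Theorem C therefore shows that B(3) is within $1$ of optimal for every $n$. I do not decide whether $2n+1$ is attained for $n\ge2$.

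## 2. Conventions and standard facts

We identify right $\operatorname{End}(M)$-modules with contravariant $k$-linear functors on $\operatorname{add}M$. The projective ones are the functors $h_X=\operatorname{Hom}(-,X)$ with $X\in\operatorname{add}M$. We freely use the Künneth formulas for Hom, RHom and Tor over tensor products of algebras.

**(2.1)** If $\operatorname{End}(M)/\mathrm{rad}$ is separable, then $\operatorname{gd}(M\otimes N)\le\operatorname{gd}M+\operatorname{gd}N$.

Indeed, the tensor product of the two semisimple quotients is then the semisimple quotient of $\operatorname{End}(M)\otimes\operatorname{End}(N)$, and we may tensor their projective resolutions. The hypothesis holds if $k$ is perfect, or if $M$ is a sum of modules with endomorphism ring $k$.

**(2.2)** For $d\ge0$, we have $\operatorname{gd}M\le d+2$ if and only if $\operatorname{pd}\operatorname{Hom}(M,X)\le d$ for every kernel $X$ of a map in $\operatorname{add}M$.

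Indeed, these $\operatorname{Hom}(M,X)$ are exactly the kernels of maps between projective $\operatorname{End}(M)$-modules. If $M$ is a cogenerator, every module $X$ is such a kernel.

**(2.3)** Let $A$ be torsionless-finite. Then the torsionless modules form a category $\operatorname{add}G$, the quotients of injective modules form a category $\operatorname{add}C$, and $\operatorname{gd}(G\oplus C)\le3$ [R, 3.2, 4.1]. For hereditary $A$ this says $\operatorname{gd}(A\oplus DA)\le3$.

**(2.4)** An algebra $B$ is *tilted of type $Q$* if it has a tilting module $T$ with $\operatorname{End}(T)^{\rm op}\cong kQ$. Thus $\operatorname{pd}T\le1$, $\operatorname{Ext}^1(T,T)=0$, and every projective $P$ has an exact sequence $0\to P\to T^0\to T^1\to0$ with $T^i\in\operatorname{add}T$. We use the following standard facts [H]:

* $\operatorname{gldim}B\le2$, and $DB$ is generated by $T$.
* $DT$ is a tilting $B^{\rm op}$-module.
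* $\operatorname{RHom}_B(T,-)$ and $T\otimes^{\mathbf L}_{kQ}-$ are inverse equivalences of bounded derived categories.

## 3. Upper bounds

### A gluing lemma

For modules $U,V,W$ over one algebra, composition gives a map
$$\mu_W(U,V):\operatorname{Hom}(W,V)\otimes^{\mathbf L}_{\operatorname{End}W}\operatorname{Hom}(U,W)\longrightarrow\operatorname{Hom}(U,V).$$
Say that **$W$ separates $U$ and $V$** if both $\mu_W(U,V)$ and $\mu_W(V,U)$ are quasi-isomorphisms. This notion has three immediate properties.

* **(S1)** It holds if $U$ or $V$ lies in $\operatorname{add}W$.
* **(S2)** It is preserved by finite direct sums and direct summands in $U$ and in $V$.
* **(S3)** If $W_i$ separates $U_i$ and $V_i$ over $A_i$ for each $i$, then $\bigotimes W_i$ separates $\bigotimes U_i$ and $\bigotimes V_i$. This is the Künneth formula.

**Lemma 3.1.** *If $W\in\operatorname{add}U\cap\operatorname{add}V$ separates $U$ and $V$, then*
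$$\operatorname{gd}(U\oplus V)\le\max\{\operatorname{gd}U,\ \operatorname{gd}V,\ \operatorname{gd}W+1\}.$$

*Proof.* This is a Mayer–Vietoris argument. Assume the right side is finite, and let $F$ be an $\operatorname{End}(U\oplus V)$-module.

For $Y\in\{U,V,W\}$, choose a projective resolution of $F|_{\operatorname{add}Y}$ of length at most $\operatorname{gd}Y$. By Yoneda's lemma it is the restriction of an augmented complex $\varepsilon_Y:P_Y\to F$ whose terms are functors $h_X$ with $X\in\operatorname{add}Y$. Thus $\varepsilon_Y$ is a quasi-isomorphism when evaluated on $\operatorname{add}Y$.

Since $W$ lies in $\operatorname{add}U$ and $\operatorname{add}V$, the comparison theorem on $\operatorname{add}W$ and Yoneda's lemma give chain maps $u:P_W\to P_U$ and $v:P_W\to P_V$ over $F$. Both are quasi-isomorphisms when evaluated at $W$. Put
$$P=\operatorname{Cone}\bigl((u,-v):P_W\to P_U\oplus P_V\bigr),$$
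augmented to $F$ by $(\varepsilon_U,\varepsilon_V)$. This is a complex of projectives of the required length. It remains to show that it resolves $F$.

For a functor $E$, consider the natural map
$$E(W)\otimes^{\mathbf L}_{\operatorname{End}W}\operatorname{Hom}(U,W)\to E(U).$$
By separation it is a quasi-isomorphism for $E=h_X$ with $X\in\operatorname{add}V$. It is therefore one for the bounded complexes $P_W$ and $P_V$. Since $v(W)$ is a quasi-isomorphism, so is $v(U)$.

Hence $(P/P_U)(U)=\operatorname{Cone}(-v)(U)$ is acyclic. As $P_U(U)\to F(U)$ is a quasi-isomorphism, so is $P(U)\to F(U)$. Exchanging $U$ and $V$ gives the same conclusion at $V$. ∎

### Proof of Theorem B

We pass from a generator to a cogenerator one tensor factor at a time. Put $g=\sum g_i$ and
$$U_j=C_1\otimes\cdots\otimes C_{j-1}\otimes M_j\otimes G_{j+1}\otimes\cdots\otimes G_n\qquad(1\le j\le n),$$
$$W_j=C_1\otimes\cdots\otimes C_j\otimes G_{j+1}\otimes\cdots\otimes G_n\qquad(1\le j<n).$$
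By (2.1), $\operatorname{gd}U_j\le g+s$ and $\operatorname{gd}W_j\le g$. Also $W_j\in\operatorname{add}U_j\cap\operatorname{add}U_{j+1}$.

Let $i\le j$. In positions $\le j$, the factors of $U_{j+1}$ are those of $W_j$. In positions $>j$, the factors of $U_i$ are those of $W_j$. By (S1) and (S3), $W_j$ separates $U_i$ and $U_{j+1}$. By (S2), it separates $U_1\oplus\dots\oplus U_j$ and $U_{j+1}$. Induction using Lemma 3.1 gives
$$\operatorname{gd}(U_1\oplus\dots\oplus U_n)\le g+s.$$
This module is a generator-cogenerator, since $\bigotimes G_i\in\operatorname{add}U_1$ and $\bigotimes C_i\in\operatorname{add}U_n$.

For (1), take $G_i=A_i$, $C_i=DA_i$, and $M_i$ realizing $\operatorname{repdim}A_i$. Part (2) follows from (1), because hereditary algebras have representation dimension at most $3$, and representation-finite algebras at most $2$.

For (3), take $G_i,C_i$ as in (2.3) and $M_i=G_i\oplus C_i$. The category $\operatorname{add}G_i$ is closed under kernels, so $\operatorname{gd}G_i\le2$ by (2.2). Dually $\operatorname{gd}C_i\le2$. Now use $g_i=2$ and $s=1$. ∎

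For path algebras of acyclic quivers, the indecomposable projective and injective modules have endomorphism ring $k$. Taking $M_i=A_i\oplus DA_i$ in the proof therefore gives the following over any field.

**Corollary 3.2.** *If $H_1,\dots,H_n$ are path algebras of acyclic quivers, then the generator-cogenerator*
$$M=\bigoplus_{j=0}^nDH_1\otimes\cdots\otimes DH_j\otimes H_{j+1}\otimes\cdots\otimes H_n$$
*has $\operatorname{gd}M\le n+2$. Its indecomposable summands have endomorphism ring $k$.*

### A tilted factor

The use of $B\oplus T\oplus DB$ below is taken from [APT].

**Lemma 3.3.** *Let $B,T$ be as in (2.4). Then $T$ separates $B\oplus T$ and $T\oplus DB$, and both of these modules have $\operatorname{gd}\le3$.*

*Proof.* We first show:

$(*)$ The kernel of a map $f:T^0\to T^1$ in $\operatorname{add}T$ has the form $T'\oplus X'$ with $T'\in\operatorname{add}T$ and $\operatorname{Hom}(T,X')=0$.

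Since $\operatorname{End}T$ is hereditary, the kernel of $\operatorname{Hom}(T,f)$ is a direct summand of $\operatorname{Hom}(T,T^0)$. So $T^0=T'\oplus T''$ with $f|_{T'}=0$ and $\operatorname{Hom}(T,f|_{T''})$ injective. Take $X'=\ker f|_{T''}$.

In particular, $B=T'\oplus P$ with $T'\in\operatorname{add}T$ and $\operatorname{Hom}(T,P)=0$. By (S1) and (S2), it suffices to check separation for $P$ and $DB$. The map $\mu_T(P,DB)$ is a summand of $\mu_T(B,DB)$, which is the counit of the derived equivalence at $DB$ and hence invertible. The map $\mu_T(DB,P)$ has zero source. Its target is zero because $T$ generates $DB$. This proves separation.

Now let $X$ be the kernel of a map $U_1\to U_0$ in $\operatorname{add}(B\oplus T)$. Choose an exact sequence $0\to U_1\to T^0\to T^1\to0$ and an embedding $U_0\subseteq T^2$, with all $T^i\in\operatorname{add}T$. The composite $U_1\to T^2$ extends to $T^0$, since $\operatorname{Ext}^1(T,T)=0$. Thus $X=\ker(T^0\to T^1\oplus T^2)$, and $X=T'\oplus X'$ as in $(*)$.

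Since $X'\subseteq T^0$, $\operatorname{pd}T^0\le1$ and $\operatorname{gldim}B\le2$, we have $\operatorname{pd}X'\le1$. A projective resolution of $X'$ of length one stays exact under $\operatorname{Hom}(B\oplus T,-)$, because $\operatorname{Hom}(T,X')=0$. By (2.2), $\operatorname{gd}(B\oplus T)\le3$. Applying this to $B^{\rm op}$ and $DT$ gives $\operatorname{gd}(T\oplus DB)\le3$. ∎

**Proposition 3.4.** *The algebra $\Lambda$ of Theorem A(2) satisfies $\operatorname{repdim}\Lambda\le n+2$.*

*Proof.* Put $H=kQ_1\otimes\cdots\otimes kQ_{n-1}$, so $\operatorname{gldim}H\le n-1$. Let $M$ be the $H$-module of Corollary 3.2, so $\operatorname{gd}M\le n+1$. Set
$$U_1=H\otimes(B\oplus T),\qquad U_2=M\otimes T,\qquad U_3=DH\otimes(T\oplus DB),$$
$$W_1=H\otimes T,\qquad W_2=DH\otimes T.$$
By (2.1) and Lemma 3.3, $\operatorname{gd}U_j\le n+2$ and $\operatorname{gd}W_j\le n$. Also $W_j\in\operatorname{add}U_j\cap\operatorname{add}U_{j+1}$.

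By (S1) and (S3), $W_j$ separates $U_j$ and $U_{j+1}$. Using (S1) in the first factor and Lemma 3.3 in the second, $W_2$ also separates $U_1$ and $U_3$. Two applications of Lemma 3.1 show that the generator-cogenerator $U_1\oplus U_2\oplus U_3$ has $\operatorname{gd}\le n+2$. ∎

## 4. Lower bounds

Let $R=k[t_1,\dots,t_d]$. A *lattice* is a finitely generated $\Lambda\otimes R$-module that is projective over $R$.

For $\alpha\in k^d$, let $k_\alpha$ be the corresponding simple $R$-module, and let $\mathcal F_\alpha$ be the category of finite-length $R$-modules supported at $\alpha$. Let
$$\xi_\alpha:k_\alpha\to k_\alpha[d]\quad\text{in }D^b(\mathcal F_\alpha)$$
be the tensor product of the classes of the $d$ extensions $0\to k\to k[t_i]/(t_i-\alpha_i)^2\to k\to0$.

A **$d$-family** over $\Lambda$ is a bounded complex $L$ of lattices such that $L\otimes_R\xi_\alpha\ne0$ in $D^b(\operatorname{mod}\Lambda)$ for all $\alpha\in k^d$. Write $L_\alpha=L\otimes_Rk_\alpha$. By the Künneth formula, as in [R, 7.1], the tensor product of a $d$-family over $\Lambda$ and a $d'$-family over $\Lambda'$ is a $(d+d')$-family over $\Lambda\otimes\Lambda'$.

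The lattice method, including case (i) of Proposition 4.2, is Oppermann's [O2]. The additional ingredient is case (iii). It detects extensions relative to $\Lambda\oplus D\Lambda$ that may vanish in ordinary Ext.

**Lemma 4.1.** *For a lattice $X$ and a $\Lambda$-module $M$, there is $0\ne f\in R$ such that the functor $N\mapsto\operatorname{Hom}_\Lambda(M,X\otimes_RN)$ is exact on $R[1/f]$-modules.*

*Proof.* A free presentation of $M$ identifies this functor with $N\mapsto\ker(\varphi\otimes_RN)$ for an $R$-linear map $\varphi:X^p\to X^q$. Choose $f$ so that $(\operatorname{coker}\varphi)[1/f]$ is projective over $R[1/f]$. Then $\varphi[1/f]$ is the direct sum of an isomorphism and a zero map between projective modules. The claim follows. ∎

For self-injective $\Lambda$ we identify $D^b(\operatorname{mod}\Lambda)/K^b(\operatorname{proj}\Lambda)$ with the stable module category [Ri], and likewise for graded modules. The symbol $\sigma$ denotes brutal truncation.

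**Proposition 4.2.** *Let $k$ be infinite, $d\ge1$, and $L$ a $d$-family over $\Lambda$. Then $\operatorname{repdim}\Lambda\ge d+2$ in each of the following cases.*

* *(i) $L$ is a single lattice.*
* *(ii) $\Lambda$ is self-injective, and every $L\otimes_R\xi_\alpha$ is nonzero in the stable category.*
* *(iii) $\operatorname{gldim}\Lambda<\infty$, $\operatorname{Hom}(D\Lambda,\Lambda)=0$, $L^j=0$ for $j>0$, and every $\operatorname{RHom}(D\Lambda,L_\alpha)$ has cohomology only in degrees $\ge1$.*

*Proof.* Suppose $M$ is a generator-cogenerator with $\operatorname{gd}M\le d+1$. Let $X$ be any lattice. Choose $f$ as in Lemma 4.1, and $\alpha$ with $f(\alpha)\neq0$.

The functor $\operatorname{Hom}(M,X\otimes_R-)$ from $\mathcal F_\alpha$ to $\operatorname{End}(M)$-modules is exact, so it extends to bounded derived categories. It kills $\xi_\alpha$, because $\operatorname{pd}\operatorname{Hom}(M,X_\alpha)\le d-1$ by (2.2). Restriction of functors to a subcategory of $\operatorname{add}M$ is exact. Hence:

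$(\dagger)$ For every lattice $X$ there is $\alpha$ such that, for all $M_0\in\operatorname{add}M$, the functor $\operatorname{Hom}(M_0,X\otimes_R-)$ from $\mathcal F_\alpha$ to $\operatorname{End}(M_0)$-modules is exact and kills $\xi_\alpha$.

**(i)** Taking $X=L$ and $M_0=\Lambda$ gives a contradiction.

**(ii)** Let $P\to L$ be a resolution by finitely generated projective $\Lambda\otimes R$-modules. For $s\gg0$, the module $X=\operatorname{coker}(P^{-s-1}\to P^{-s})$ is a lattice, since $\operatorname{gldim}R<\infty$. It is resolved by $\sigma_{\le-s}P$, up to shift.

For $N\in D^b(\mathcal F_\alpha)$, the complex $(\sigma_{>-s}P)\otimes_RN$ is perfect over $\Lambda$. So $L\otimes_R-$ and $X[s]\otimes_R-$ are isomorphic as functors to the stable category. Thus $X$ is a $d$-family, and (i) applies.

**(iii)** The ring $\Lambda\otimes R$ has finite global dimension. Choose a quasi-isomorphism $P\to L$, where $P$ is a bounded complex in $\operatorname{add}(\Lambda\otimes R)$ concentrated in degrees $\le0$. Resolving $\operatorname{Hom}_R(L,R)$ and dualizing back gives a quasi-isomorphism $L\to I$, where $I$ is a bounded complex in $\operatorname{add}(D\Lambda\otimes R)$. Put
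$$Z=\operatorname{Cone}(P\to I),\qquad X=\ker(Z^0\to Z^1),\qquad Y=(\sigma_{\le-1}Z)[-1].$$
Thus $Y^j=P^j\oplus I^{j-1}$ for $j\le0$, and there is an augmentation $Y\to X$.

The complex $Z$ is bounded, acyclic and termwise $R$-projective, so it is contractible over $R$. Hence $X$ is a lattice. Moreover, for every $N\in\mathcal F_\alpha$, the complex $Z\otimes_RN$ is acyclic with degree-zero cycles $X\otimes_RN$.

The $\Lambda$-modules $P^j\otimes_RN$ are projective and the $I^j\otimes_RN$ are injective. Since $\operatorname{Hom}(D\Lambda,\Lambda)=0$,
$$\operatorname{Hom}(D\Lambda,Z\otimes_RN)=\operatorname{Hom}(D\Lambda,I\otimes_RN)\simeq\operatorname{RHom}(D\Lambda,L\otimes_RN).$$
This complex is exact in degrees $\le0$, by the hypothesis and induction on the length of $N$.

Set $M_0=\Lambda\oplus D\Lambda$. We have shown that $\operatorname{Hom}(M_0,Y\otimes_RN)$ is a projective resolution of
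$$F_0(N):=\operatorname{Hom}(M_0,X\otimes_RN),$$
naturally in $N$. Taking total complexes gives the same statement for bounded complexes $N$.

Factoring out the sum of the images of all maps from $D\Lambda$ defines an additive functor $q:\operatorname{add}M_0\to\operatorname{add}\Lambda$. It kills injectives and fixes projectives. It induces a functor
$$q:D^-(\operatorname{mod}\operatorname{End}M_0)\simeq K^-(\operatorname{add}M_0)\longrightarrow D^-(\operatorname{mod}\Lambda).$$
Naturally in $N\in D^b(\mathcal F_\alpha)$, we obtain
$$qF_0(N)\cong q(Y\otimes_RN)=P\otimes_RN\cong L\otimes_RN.$$
Hence $F_0(\xi_\alpha)\ne0$ for the point $\alpha$ supplied by $(\dagger)$, a contradiction. ∎

**Finite fields.** If $k$ is finite, extension of scalars to $\bar k$ preserves generator-cogenerators and global dimensions. So $\operatorname{repdim}(\Lambda\otimes\bar k)\le\operatorname{repdim}\Lambda$. In proving the lower bounds on representation dimension in Theorems A and C, we may therefore assume $k$ infinite.

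**Lemma 4.3.** *A representation-infinite path algebra $H=kQ$ has a $1$-family $L$ that is a single lattice and satisfies $\operatorname{Hom}(DH,L_\alpha)=0$ for all $\alpha$.*

*Proof.* The quiver $Q$ contains a Euclidean subquiver. There is a full exact $k$-linear embedding of the Kronecker modules into the representations of any acyclic Euclidean quiver [DR]. Extending by zero gives such an embedding into $\operatorname{mod}H$.

Being exact, this embedding is given by a bimodule that is projective over the Kronecker algebra. It therefore sends the Kronecker lattice $(k[t]\rightrightarrows k[t];\,1,t)$ to a lattice $L$. By full faithfulness, $L_\alpha$ is indecomposable and its self-extension $L\otimes_R\xi_\alpha$ does not split. In particular $L_\alpha$ is not injective.

Since $H$ is hereditary, the image of a map $DH\to L_\alpha$ is an injective direct summand of $L_\alpha$. It is therefore zero. ∎

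## 5. Proof of Theorem A

**(1)** Corollary 3.2 gives the upper bound. For the lower bound, tensor the families of Lemma 4.3 and apply Proposition 4.2(i).

**(2)** Proposition 3.4 gives the upper bound. For the lower bound we may pass to a direct factor of $\Lambda$, and so assume all $Q_i$ connected. A connected representation-infinite hereditary algebra has no nonzero projective-injective module. Hence $\operatorname{Hom}(DkQ_1,kQ_1)=0$, and so $\operatorname{Hom}(D\Lambda,\Lambda)=0$. Also $\operatorname{gldim}\Lambda<\infty$.

Let $L_i$ be the family of Lemma 4.3 over $kQ_i$. Choose a finite projective resolution $P$ of $L_n$ over $kQ_n\otimes k[t]$, and put $L'=T\otimes_{kQ_n}P$. By the derived equivalence, $L'$ is a $1$-family over $B$. It lies in degrees $\le0$. Moreover,
$$\operatorname{RHom}_B(DB,L'_\alpha)\cong\operatorname{RHom}_{kQ_n}\bigl(\operatorname{Hom}_B(T,DB),(L_n)_\alpha\bigr)$$
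has cohomology in degrees $\ge0$, since both arguments on the right are modules.

Thus $L=L_1\otimes\cdots\otimes L_{n-1}\otimes L'$ is an $n$-family in degrees $\le0$. By Lemma 4.3 and the Künneth formula, $\operatorname{RHom}(D\Lambda,L_\alpha)$ has cohomology in degrees $\ge n-1\ge1$. Proposition 4.2(iii) gives $\operatorname{repdim}\Lambda\ge n+2$.

**(3)** Recall that $\operatorname{Odim}\Lambda$ is the supremum of the $d$ for which some lattice $X$ has the following property. For a dense set of maximal ideals $\mathfrak m$ of $R$, the functor $X\otimes_R-$ is nonzero on $\operatorname{Ext}_R^d$ between finite-length modules supported at $\mathfrak m$. By [R, 6.2, 7.2], $\operatorname{Odim}\Lambda\ge n-1$.

Write $\Lambda=H\otimes B$ as in Proposition 3.4. Choose $E$ with $\operatorname{add}E=\operatorname{mod}B$, and consider the generator $M=H\otimes E$.

Tensoring the standard bimodule resolutions of the path algebras gives a projective bimodule resolution of $H$ of length $n-1$. It splits as a complex of right $H$-modules. Tensoring it over $H$ with a $\Lambda$-module $V$ gives a $B$-split resolution of $V$ with terms in $\operatorname{add}(H\otimes{}_BV)\subseteq\operatorname{add}M$. This stays exact under $\operatorname{Hom}_\Lambda(M,-)=\operatorname{Hom}_B(E,-)$. Therefore
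$$\operatorname{pd}\operatorname{Hom}(M,V)\le n-1\quad\text{for all }V.$$

Let $d\ge n$, let $X$ be a lattice, and choose $f$ as in Lemma 4.1. Since $M$ is a generator, $X\otimes_R-$ factors on $R[1/f]$-modules as a composite of exact functors through $\operatorname{End}(M)$-modules. So it kills the $\operatorname{Ext}^d$ groups in question whenever $f\notin\mathfrak m$. The remaining maximal ideals are not dense. Thus $\operatorname{Odim}\Lambda=n-1$.

It remains to exhibit a representation-finite $B$. Take the quiver $1\to2\to4$, $1\to3\to4$, with both paths of length two set to zero. This algebra has radical square zero and its separated quiver is a union of Dynkin quivers, so it is representation-finite. In the usual notation for injective, simple and projective representations, put
$$T=I_4\oplus S_2\oplus S_3\oplus P_1.$$
The first three summands have first syzygy $S_4=P_4$. There is no nonzero map from $S_4$ to $S_2$, $S_3$ or $P_1$, and $I_4$ is injective. Hence $\operatorname{pd}T\le1$ and $\operatorname{Ext}^1(T,T)=0$. As $T$ has four non-isomorphic indecomposable summands, it is tilting.

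The maps $I_4\to S_i\to P_1$ for $i=2,3$ have linearly independent composites. They identify $\operatorname{End}T$ with a path algebra of type $\widetilde A_3$, as required. ∎

For example, the tensor product of this $B$ with the Kronecker algebra has dimension $32$, Oppermann dimension $1$ and representation dimension $4$.

## 6. Proof of Theorem C

Write $\Lambda=\bigotimes_i k[x_i]/(x_i^{a_i})$. Tensoring additive generators of the module categories of the factors gives $\operatorname{repdim}\Lambda\le2n$, by (2.1) and (2.2). The case $n=1$ is classical, so let $n\ge2$.

We construct a $(2n-2)$-family over a tensor product of $2n-1$ path algebras of type $A$, and carry it into the stable category of $\Lambda$. Step 1 was suggested by the theory of Geigle–Lenzing projective spaces [HIMO]. Step 2 was suggested by Ladkani's derived equivalences between lines and rectangles [L]. Step 3 is a degree argument of the kind used by Happel and Orlov. The proofs do not depend on these sources.

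### Step 1. Families over products of type A

Let $\mathbb A_m$ be the incidence algebra of a chain with $m$ elements. All algebras in this step are incidence algebras of finite posets, so they have finite global dimension.

Write $A\preceq A'$ if there is a bounded complex $\Theta$ of $A'$-$A$-bimodules such that $A^{\rm op}\to\operatorname{RHom}_{A'}(\Theta,\Theta)$ is a quasi-isomorphism. Equivalently, $\Theta\otimes_A^{\mathbf L}-$ is fully faithful on $D^b(\operatorname{mod}A)$.

This relation is transitive and compatible with tensor products. It holds if $A=eA'e$ for an idempotent $e$, by taking $\Theta=A'e$. It also holds between any two orientations of a type $A$ quiver, by reflection functors.

If $A\preceq A'$ and $A$ has a $d$-family, then so does $A'$. Indeed, replace the family by a bounded projective resolution over $A\otimes R$ and apply $\Theta\otimes_A-$.

Let $V_m$ be the poset on $\{-m,\dots,m\}$ formed by the two chains $0,1,\dots,m$ and $0,-1,\dots,-m$, with common minimum $0$. Let $O$ be the incidence algebra of $(V_1\times V_1)\setminus\{(0,0)\}$. It is the path algebra of an alternately oriented octagon, so it has a $1$-family by Lemma 4.3.

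Consider the map
$$\bigl((V_1\times V_1)\setminus\{(0,0)\}\bigr)\times\{1<\dots<m\}\to V_m\times V_m,\qquad((u,v),j)\mapsto(uj,vj).$$
In $V_m$ we have $uj\le u'j'$ exactly when $u=0$, or $u=u'$ and $j\le j'$. Since $(u,v)\ne(0,0)$, the map is an isomorphism onto a full subposet. Therefore
$$O\otimes\mathbb A_m\preceq\mathbb A_{2m+1}\otimes\mathbb A_{2m+1}.\tag{6.1}$$

**Lemma 6.1.** *If $q_1,\dots,q_N$ are powers of $2$ with $\sum1/q_i\le1/2$, then $O^{\otimes(N-1)}\preceq\bigotimes_i\mathbb A_{q_i-1}$.*

*Proof.* The case $N=1$ is clear. Let $N\ge2$, order the numbers increasingly, and put $q=q_{N-1}$. Both $\sum_{i<N}1/q_i$ and $1/2$ are multiples of $1/q$, and the first is strictly smaller. So lowering $q_N$ to $q$ preserves the hypothesis. Since $\mathbb A_{q-1}\preceq\mathbb A_{q_N-1}$, we may assume $q_N=q$. Then $q\ge4$, and (6.1) gives
$$O\otimes\mathbb A_{q/2-1}\preceq\mathbb A_{q-1}\otimes\mathbb A_{q-1}.$$
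Apply induction to $q_1,\dots,q_{N-2},q/2$, which has the same sum of reciprocals. ∎

Since $\sum1/p_i<1/2$, there is a power of two $q$ with $\sum1/p_i+(n-1)/q\le1/2$. Put $m=q-1$. By Lemma 6.1, the algebra
$$A=\bigotimes_{i<n}(\mathbb A_{a_i-1}\otimes\mathbb A_m)\ \otimes\ \mathbb A_{a_n-1}$$
has a $(2n-2)$-family $L$. We take $L$ to be a bounded complex of projective $A\otimes R$-modules.

### Step 2. Embedding into the graded derived category

Let $S=k[x]/(x^a)$ with $\deg x=1$, and let $\langle r\rangle$ raise degrees by $r$. For $1\le i<a$, the module $X_i=S/(x^i)$ has a graded free resolution with terms
$$F_{2r}=S\langle ra\rangle,\qquad F_{2r+1}=S\langle ra+i\rangle\qquad(r\ge0)$$
and differentials alternately $x^i$ and $x^{a-i}$.

The complex $\operatorname{Hom}_{\rm gr}(F_\bullet,X_{i'}\langle ra\rangle)$ vanishes for $r<0$. For $r\ge0$ it has a copy of $k$ in degree $2r$. Its only other possible term is a copy of $k$ in degree $2r+1$. That term occurs exactly when $i<i'$, and then the differential is bijective. Hence
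$$\operatorname{Ext}^l_{\rm gr}(X_i,X_{i'}\langle ra\rangle)=\begin{cases}k&\text{if }l=2r\ge0\text{ and }i\ge i',\\0&\text{otherwise.}\end{cases}\tag{6.2}$$

For $0\le j<m$, let $\Theta_{i,j}$ be the following truncation of the resolution of $X_i$, with $F_l$ in cohomological degree $-l$:
$$0\to X_i\langle ma\rangle\to F_{2m-1}\to\cdots\to F_{2j}\to0.$$
It is quasi-isomorphic to $X_i\langle ja\rangle[2j]$.

There are projections $\Theta_{i,j}\to\Theta_{i,j+1}$. There are also chain maps $\Theta_{i,j}\to\Theta_{i-1,j}$, given by the identity on even free terms, multiplication by $x$ on odd free terms, and the projection on the leftmost term. These maps commute strictly. They make $\Theta^{(a)}=\bigoplus_{i,j}\Theta_{i,j}$ a complex of graded $S$-$(\mathbb A_{a-1}\otimes\mathbb A_m)$-bimodules.

For $i\ge i'$ and $j\le j'$, the structure map $\Theta_{i,j}\to\Theta_{i',j'}$ is nonzero in the derived category. Indeed, its composite with $\Theta_{i,0}\to\Theta_{i,j}$ is represented by the surjection $F_{2j'}\to X_{i'}\langle j'a\rangle$, which generates the group (6.2). By (6.2), these structure maps span all morphisms between the $\Theta_{i,j}$, and there are no morphisms of nonzero cohomological degree. Thus
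$$(\mathbb A_{a-1}\otimes\mathbb A_m)^{\rm op}\xrightarrow{\ \sim\ }\operatorname{RHom}_{\rm gr}(\Theta^{(a)},\Theta^{(a)}).$$
Similarly, $X^{(a)}=\bigoplus_{i<a}X_i$ with its projections is an $S$-$\mathbb A_{a-1}$-bimodule. The case $r=0$ of (6.2) gives $\mathbb A_{a-1}^{\rm op}\simeq\operatorname{RHom}_{\rm gr}(X^{(a)},X^{(a)})$.

Give $\Lambda$ its $\mathbb Z^n$-grading and put
$$\Theta=\Theta^{(a_1)}\otimes\cdots\otimes\Theta^{(a_{n-1})}\otimes X^{(a_n)}.$$
By the Künneth formula, $A^{\rm op}\simeq\operatorname{RHom}_{\rm gr}(\Theta,\Theta)$. Hence
$$\Theta\otimes_A-:K^b(\operatorname{proj}A)\to D^b(\operatorname{gr}\Lambda)$$
is fully faithful. The terms of the complexes in its image are supported in $x_n$-degrees $0,\dots,a_n-2$.

### Step 3. Passing to the stable category

**Lemma 6.2.** *Let $Y,Y'$ be bounded complexes of graded $\Lambda$-modules whose terms are supported in $x_n$-degrees $0,\dots,a_n-2$. Then every nonzero morphism $Y\to Y'$ in $D^b(\operatorname{gr}\Lambda)$ stays nonzero in the ungraded stable category.*

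*Proof.* Choose a graded free resolution $P$ of $Y'$ with all generators in $x_n$-degrees $\ge0$. Each $P^j$ is injective, with socle in $x_n$-degrees $\ge a_n-1$. So it receives no nonzero graded map from any term of $Y$. Consequently
$$\operatorname{Hom}_{D^b}\bigl(Y,(\sigma_{>-s}P)[l]\bigr)=0\quad\text{for all }s,l.$$

For $s\gg0$ we have $\sigma_{\le-s}P\simeq\Omega[s]$ for a graded module $\Omega$. The morphism $Y'\to\Omega[s]$ then induces a bijection on $\operatorname{Hom}_{D^b}(Y,-)$, and it is invertible in the graded stable category.

Over a self-injective algebra, $\operatorname{Ext}^l(U,V)\to\underline{\operatorname{Hom}}(U,V[l])$ is bijective for all modules $U,V$ and all $l\ge1$. By induction on the number of terms of $Y$, the map
$$\operatorname{Hom}_{D^b}(Y,\Omega[s])\to\underline{\operatorname{Hom}}_{\rm gr}(Y,\Omega[s])$$
is therefore bijective once $s$ exceeds a bound depending only on $Y$. So our morphism is nonzero in the graded stable category.

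Finally, forgetting the grading is faithful on stable categories. A graded map that factors through a projective module factors through the graded projective cover of its target. Taking the degree-zero component of the lift gives a graded factorization. ∎

By Step 2 and Lemma 6.2, $\Theta\otimes_AL$ is a $(2n-2)$-family over $\Lambda$ satisfying Proposition 4.2(ii). Hence $\operatorname{repdim}\Lambda\ge2n$.

If all $a_i\ge4n$, then $p_i>2n$, so $\sum1/p_i<1/2$. In characteristic $p$, the group algebra $k[(\mathbb Z/p)^n]$ is the case $a_1=\dots=a_n=p$. ∎

## References

* [APT] I. Assem, M. I. Platzeck, S. Trepode, *On the representation dimension of tilted and laura algebras*, J. Algebra 296 (2006).
* [BIKO] P. A. Bergh, S. Iyengar, H. Krause, S. Oppermann, *Dimensions of triangulated categories via Koszul objects*, Math. Z. 265 (2010).
* [BO] P. A. Bergh, S. Oppermann, *The representation dimension of quantum complete intersections*, J. Algebra 320 (2008).
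* [DR] V. Dlab, C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. Amer. Math. Soc. 173 (1976).
* [H] D. Happel, *Triangulated categories in the representation theory of finite dimensional algebras*, Cambridge University Press, 1988.
* [HH] T. Holm, W. Hu, *The representation dimension of $k[x,y]/(x^2,y^n)$*, J. Algebra 301 (2006).
* [HIMO] M. Herschend, O. Iyama, H. Minamoto, S. Oppermann, *Representation theory of Geigle–Lenzing complete intersections*, Mem. Amer. Math. Soc. 285 (2023).
* [L] S. Ladkani, *On derived equivalences of lines, rectangles and triangles*, J. London Math. Soc. 87 (2013).
* [O1] S. Oppermann, *A lower bound for the representation dimension of $kC_p^n$*, Math. Z. 256 (2007).
* [O2] S. Oppermann, *Lower bounds for Auslander's representation dimension*, Duke Math. J. 148 (2009).
* [R] C. M. Ringel, *On the representation dimension of artin algebras*, arXiv, July 2011.
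* [Ri] J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989).
* [Ro] R. Rouquier, *Representation dimension of exterior algebras*, Invent. Math. 165 (2006).
* [X] C. Xi, *On the representation dimension of finite dimensional algebras*, J. Algebra 226 (2000).
* [YZ] H. Yin, S. Zhang, *Representation dimensions of triangular matrix algebras*, Linear Algebra Appl. 438 (2013).
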